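\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{ytableau}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\SYT}{shSYT}
\newcommand{\defn}[1]{{\color{blue}\it #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\SP}{\#\mathsf{P}}

\title{Generalized Pitman--Stanley polytope: leading terms of face numbers}
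\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Pitman--Stanley polytope depends on a skew shape and a positive integer $m$. Dugan, Hegarty, Morales, and Raymond proved that its number of vertices is a polynomial in $m$, and expressed the leading term by shifted standard tableaux for straight shapes with distinct column lengths. We treat all skew shapes and faces of all dimensions. We show that the number of $d$-faces is a polynomial in $m$, find its exact degree, and interpret its leading coefficient by standard Young tableaux whose adjacent columns rarely touch. For straight shapes we evaluate this coefficient for every $d$, by an integral extension of the shifted hook-length formula. For general skew shapes we show that computing it is $\SP$-complete, already for vertices.
\end{abstract}

\maketitle

\section{Introduction}

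Pitman and Stanley \cite{PS} introduced a polytope whose lattice points encode the partitions inside a given partition, and indicated how to extend it to chains of partitions. The extension was developed by Dugan, Hegarty, Morales, and Raymond \cite{DHMR}. For $\aaa,\bb\in\NN^n$, the \defn{generalized Pitman--Stanley polytope} $\PS_n^m(\aaa,\bb)$ is the set of matrices $(x_{ij})\in\RR_{\geq0}^{n\times m}$ such that
\[
\sum_{h\le i}b_h\;\le\;\sum_{h\le i}x_{hm}\;\le\;\cdots\;\le\;\sum_{h\le i}x_{h1}\;\le\;\sum_{h\le i}a_h\qquad\text{for }i=1,\ldots,n.
\]
It is a flow polytope of a grid graph \cite{DHMR} and is Ehrhart positive \cite{JM}. Its lattice points correspond to plane partitions with entries at most $m$ of the skew shape
\[
\theta=\lambda/\mu,\qquad \lambda_i=a_1+\cdots+a_{n+1-i},\qquad \mu_i=b_1+\cdots+b_{n+1-i}.
\]
We assume throughout that $\mu\subsetneq\lambda$, since otherwise the polytope is empty or a point. Let $f_d^{(n,m)}(\aaa,\bb)$ be its number of $d$-dimensional faces, and let $\SYT(\nu)$ be the number of standard tableaux of shifted shape $\nu$. Our starting point is the following result.

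\begin{theorem}[{Dugan--Hegarty--Morales--Raymond \cite[\S5.3, \S5.4]{DHMR}}]\label{thm:DHMR}
The number $f_0^{(n,m)}(\aaa,\bb)$ of vertices is a nonnegative integer combination of the $\binom{m+1}{k}$ with $k\le|\theta|$. If $\aaa\in\{0,1\}^n$ and $\bb=\mathbf 0$, then its leading term is $\SYT(\lambda')\,m^{|\lambda|}/|\lambda|!$.
\end{theorem}

For other shapes, the coefficient of $\binom{m+1}{|\theta|}$ is described in \cite[\S5.4]{DHMR} by certain plane partitions with distinct entries, but it can be zero. For $d\geq1$, that paper has a recurrence when $\bb=\mathbf 0$, and \cite[\S7.4]{DHMR} announces polynomiality in $m$ as future work of Dugan. We are not aware of a published proof, or of earlier results on the degree or the leading term when $d\ge1$.

\subsection{Enumeration of $d$-faces}

Call columns $c$ and $c+1$ of $\lambda/\mu$ \defn{twins} if $\lambda'_c=\lambda'_{c+1}$ and $\mu'_c=\mu'_{c+1}$. The \defn{reduced shape} $\bar\theta$ is obtained by replacing the distinct values among $\lambda_1,\ldots,\lambda_n,\mu_1,\ldots,\mu_n$ by $0,1,2,\ldots$ in order. In effect, this keeps one column from each run of twins. Put
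\[
N:=|\bar\theta|,\qquad \ell:=\text{the largest number of cells in a column of }\theta.
\]
A \defn{$d$-thickening} of $\bar\theta$ is a shape obtained from it by inserting, $d$ times, a twin next to a column with $\ell$ cells.

We view a standard Young tableau (SYT) of skew shape as a saturated chain of partitions. Two adjacent columns \defn{touch at height $i\geq 0$} if both have length $i$ in some partition of the chain. Twins always touch at their top and at their bottom.

\begin{definition}\label{def:face tableau}
A \defn{$d$-face tableau} for $\theta$ is an SYT of a $d$-thickening of $\bar\theta$ in which twins touch at exactly two heights and all other pairs of adjacent columns touch at no more than one height. Let $L_d(\theta)$ be the number of $d$-face tableaux.
\end{definition}

Our first result removes the hypotheses of Theorem~\ref{thm:DHMR} on $\aaa$, on $\bb$, and on the dimension.

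\begin{theorem}\label{thm:main}
For every skew shape $\theta$ and every $d\geq0$ there are nonnegative integers $p_{d,k}$ such that
\[
f_d^{(n,m)}(\aaa,\bb)=\sum_{k=1}^{N+d\ell}p_{d,k}\binom{m+1}{k}\quad\text{for all }m,\qquad\text{and}\qquad p_{d,N+d\ell}=L_d(\theta)\geq1.
\]
In particular, $f_d^{(n,m)}(\aaa,\bb)$ is a polynomial in $m$ of degree exactly $N+d\ell$, with leading coefficient $L_d(\theta)/(N+d\ell)!$.
\end{theorem}

\subsection{A hook-length formula for straight shapes}

The number $\SYT(\lambda')$ in Theorem~\ref{thm:DHMR} is given by the shifted hook-length formula. This evaluation extends to faces of every dimension.

\begin{theorem}\label{thm:hook}
Let $\aaa\in\NN^n$ be nonzero and $\bb=\mathbf 0$. Let $\nu$ be the strict partition formed by the distinct column lengths of $\lambda$, so that $|\nu|=N$ and $\nu_1=\ell$. Let $h_1,\ldots,h_\ell$ be the shifted hook lengths in the first row of $\nu$. Write $d+1=2s+\epsilon$ with $\epsilon\in\{0,1\}$, and put $K(y)=y^2/(y^2+4\ell^2)$. Then the leading coefficient of $f_d^{(n,m)}(\aaa,\mathbf 0)$ is
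\[
\frac{\SYT(\nu)}{N!}\cdot\frac{(h_1\cdots h_\ell)^{1-\epsilon}}{s!\,(\pi\ell)^s}
\int_{\RR_{>0}^s}\ \prod_{1\le j<k\le s}K(y_j-y_k)K(y_j+y_k)\ \prod_{k=1}^s\frac{K(y_k)^{\epsilon}\,dy_k}{(y_k^2+h_1^2)\cdots(y_k^2+h_\ell^2)} .
\]
\end{theorem}

For $d=0$ the second factor is $1$ and we recover the leading term in Theorem~\ref{thm:DHMR}. For $d=1$ we get a finite sum over the hooks (Corollary~\ref{cor:edges}).

\subsection{Complexity for skew shapes}

One would like a product, determinant, or Pfaffian formula for $L_0(\theta)$ that is valid for all skew shapes. Our last result shows that no formula computable in polynomial time exists unless $\mathsf{FP}=\SP$. Inputs are given in unary and reductions are polynomial-time Turing reductions.

\begin{theorem}\label{thm:hard}
For each fixed $d\geq0$, computing $L_d(\theta)$ from $\theta$ is $\SP$-complete. Computing the number of vertices of $\PS_n^m(\aaa,\bb)$ from $\aaa$, $\bb$, and $m$ is also $\SP$-complete.
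\end{theorem}

\subsubsection*{Outline}
Section~\ref{sec:background} recalls shifted tableaux and the description of faces by tiles. Sections~\ref{sec:faces}, \ref{sec:hook}, and \ref{sec:hard} contain the proofs of Theorems~\ref{thm:main}, \ref{thm:hook}, and \ref{thm:hard}, respectively. Section~\ref{sec:final} relates the results to truncated shapes and lists what remains open.

\section{Background and preliminaries}\label{sec:background}

\subsection{Shifted standard tableaux}

The \defn{shifted diagram} of a strict partition $\nu$ has $\nu_i$ cells in row $i$, starting at $(i,i)$. We write $h^*(u)$ for the shifted hook length of a cell $u$. The hook lengths in the first row are the numbers $\nu_1+\nu_j$ for $j\geq2$, together with the numbers in $\{1,\ldots,\nu_1\}$ that are not of the form $\nu_1-\nu_j$. In particular, they are distinct.

\begin{theorem}[{Schur, Thrall; see \cite[III.8, Ex.~12]{Mac}}]\label{thm:schur}
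For a strict partition $\nu$ we have
\[
\Phi(\nu):=\frac{\SYT(\nu)}{|\nu|!}=\prod_{u\in\nu}\frac1{h^*(u)}=\prod_i\frac1{\nu_i!}\prod_{i<j}\frac{\nu_i-\nu_j}{\nu_i+\nu_j}.
\]
\end{theorem}

We also need the continuous version, which is de Bruijn's integration formula \cite{dB} combined with Schur's Pfaffian identity. If $\gamma_1,\ldots,\gamma_k$ have positive real parts, then
\begin{equation}\label{eq:debruijn}
\int_{0<x_1<\cdots<x_k<1}\det\bigl[x_b^{\gamma_a-1}\bigr]_{a,b}\,dx=\prod_a\frac1{\gamma_a}\prod_{a<b}\frac{\gamma_b-\gamma_a}{\gamma_b+\gamma_a}.
\end{equation}

\subsection{Faces in terms of tiles}

Put $z_{ij}=x_{1,m+1-j}+\cdots+x_{n+1-i,m+1-j}$ for $1\le j\le m$. This identifies $\PS_n^m(\aaa,\bb)$ with the polytope $\mathcal P^m(\theta)$ of real arrays $(z_{ij})_{1\le i\le n,\ 0\le j\le m+1}$ satisfying
\begin{equation}\label{eq:array}
z_{i,0}=\mu_i,\qquad z_{i,m+1}=\lambda_i,\qquad z_{i,j-1}\le z_{ij},\qquad z_{ij}\geq z_{i+1,j}.
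\end{equation}
This is a marked order polytope \cite{DHMR,JM}. We think of $j$ as time and write $z^j=(z_{1j},\ldots,z_{nj})$.

Join two adjacent positions of an array $z$ when their entries are equal. The connected components are the \defn{tiles} of $z$. A tile is \defn{free} if it contains no position with $j=0$ or $j=m+1$. The following lemma is standard; see \cite{DM} for Gelfand--Tsetlin polytopes and \cite{Pegel} in general.

\begin{lemma}\label{lem:tiles}
Two points of $\mathcal P^m(\theta)$ lie in the relative interior of the same face if and only if they have the same tiles. The dimension of this face is the number of free tiles. Moreover, $\mathcal P^m(\theta)$ and $\mathcal P^m(\bar\theta)$ have the same face numbers.
\end{lemma}

\begin{proof}
The tiles record which inequalities in \eqref{eq:array} are tight. The affine hull of the face consists of the arrays that have the prescribed boundary and are constant on tiles. Finally, applying an increasing bijection of $\RR$ to all entries preserves the tiles, and a suitable one takes $\theta$ to $\bar\theta$.
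\end{proof}

\section{Enumeration of $d$-faces}\label{sec:faces}

\subsection{The tiles of a standard tableau}

An SYT $T$ of shape $\lambda/\mu$, viewed as a chain $\mu=z^0\subset\cdots\subset z^k=\lambda$, is a lattice point of $\mathcal P^{k-1}(\lambda/\mu)$. Let $\tau_c(T)$ be the number of heights at which columns $c$ and $c+1$ touch. If $(i,c+1)$ and $(i+1,c)$ are both cells of the shape, then
\begin{equation}\label{eq:touch}
\text{columns $c$ and $c+1$ touch at height $i$}\iff T(i,c+1)<T(i+1,c).
\end{equation}

\begin{lemma}\label{lem:touch}
The number of free tiles of $T$ is $\sum_{c=1}^{\lambda_1-1}\max(\tau_c(T)-1,0)$.
\end{lemma}

\begin{proof}
A tile with value $0$ or $\lambda_1$ extends along its rows to the boundary, so it is not free. Fix $0<c<\lambda_1$, and let $g_c(j)$ be the length of column $c$ in $z^j$. At time $j$, the value $c$ occupies the rows $i$ with $g_{c+1}(j)<i\le g_c(j)$. This interval of rows changes by at most one element in each step. Hence the tiles with value $c$ correspond to the maximal intervals of time on which $g_c>g_{c+1}$. Such a tile is free exactly when its interval lies between two times at which $g_c=g_{c+1}$.

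For each height $i$, the times with $g_c=g_{c+1}=i$ form an interval. The intervals for different heights are not adjacent, because only one cell is added at a time. So there is one free tile between each two consecutive touching heights, and there are no others.
\end{proof}

\subsection{Primitive faces}

Call a face of $\mathcal P^{k-1}(\theta)$ \defn{primitive} if its relative interior points satisfy $z^{j-1}\neq z^j$ for all $1\le j\le k$. Let $p_{d,k}$ be the number of primitive $d$-faces of $\mathcal P^{k-1}(\theta)$. The first step of the next proof adapts the relabeling argument used for vertices in \cite[\S5.3]{DHMR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:tiles} we may assume $\theta=\bar\theta$. For a point $z$ of $\mathcal P^m(\theta)$, the nonempty set $J=\{j: z^{j-1}\ne z^j\}$ depends only on the tiles of $z$. Deleting repetitions from $z^0,\ldots,z^{m+1}$ preserves the number of free tiles, and it is reversible once $J$ is known. Therefore the $d$-faces with a given set $J$ of size $k$ are in bijection with the primitive $d$-faces of $\mathcal P^{k-1}(\theta)$. This gives $f_d^{(n,m)}(\aaa,\bb)=\sum_{k\geq 1}p_{d,k}\binom{m+1}{k}$.

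\textbf{The upper bound.} Let $z$ be a relative interior point of a primitive $d$-face of $\mathcal P^{k-1}(\theta)$. At each of the $k$ steps some row increases, so
\[
k\le\sum_{i=1}^n\bigl(\text{number of distinct values in row }i\text{ of }z\ -\ 1\bigr).
\]
Row $i$ contains at most $\lambda_i-\mu_i+1$ integer values. Every noninteger value lies in a free tile. A tile with value in $(c-1,c)$ can meet row $i$ only if $\mu_i<c\le\lambda_i$, that is, only if $(i,c)\in\theta$. So it meets at most $\ell$ rows, and $k\le N+d\ell$.

\textbf{The case of equality.} Suppose $k=N+d\ell$. Then every relative interior point $z$ has the following properties:
\begin{itemize}
\item[(i)] exactly one row increases at each step;
\item[(ii)] row $i$ contains every integer from $\mu_i$ to $\lambda_i$;
\item[(iii)] each free tile has its value in $(c-1,c)$ for some column $c$ of $\theta$ with $\ell$ cells, and it meets every row of that column.
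\end{itemize}
By (iii), two free tiles with the same value would meet the same row, and so would coincide. Thus $z$ has exactly $d$ noninteger values. Replace the distinct values of $z$ by $0,1,2,\ldots$ in order. By (i)--(iii), the result is a saturated chain of partitions, and its shape is obtained from $\theta$ by giving column $c$ one twin for each value in $(c-1,c)$. So it is an SYT $T$ of a $d$-thickening, with the same tiles as $z$.

The tableau $T$ depends only on the face. Indeed, the integer values are those of the nonfree tiles, which are fixed. The interval $(c-1,c)$ containing the value of a free tile, and the order of the free tiles in that interval, can be read from the sequence of tiles in one row. Since $T$ determines the tiles, different faces give different tableaux.

Conversely, let $T$ be any SYT of a $d$-thickening. Apply an increasing map that sends the parts of the thickening back to the parts of $\theta$, and the $d$ remaining values to nonintegers. We obtain a relative interior point of a primitive face of $\mathcal P^{N+d\ell-1}(\theta)$, from which the procedure above recovers $T$. By Lemma~\ref{lem:touch}, this face has dimension $\sum_c\max(\tau_c(T)-1,0)$. There are $d$ pairs of twins, each with $\tau_c\geq2$. Hence the dimension is $d$ exactly when $T$ is a $d$-face tableau, and $p_{d,N+d\ell}=L_d(\theta)$.

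\textbf{Positivity.} Fill any $d$-thickening one column at a time, from left to right. Then two adjacent columns can touch only at a common top or at a common bottom, and they have both only if they are twins. So this filling is a $d$-face tableau.
\end{proof}

\begin{example}
Let $\theta=(3,2,1)/(1)$ and $d=0$. Columns $2$ and $3$ touch at height $0$, so we need $T(2,2)<T(1,3)$. Seven tableaux satisfy this. In two of them columns $1$ and $2$ touch twice, since $T(1,2)<T(2,1)$ and $T(2,2)<T(3,1)$. Thus $L_0(\theta)=5$, which agrees with the numerator $1+3x+x^2$ found for this shape in \cite[App.~B]{DHMR}.
\end{example}

\section{The leading term for straight shapes}\label{sec:hook}

The idea is to weight the bottom row of the tableau by a determinant of powers, for which the count is a product. We then remove the weight by Fourier inversion.

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
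Let $\nu=(\nu_1,\ldots,\nu_r)$. The only $d$-thickening has $d+1$ columns of length $\ell$, followed by columns of lengths $\nu_2,\ldots,\nu_r$. All adjacent columns touch at height $0$, and twins also touch at height $\ell$. By \eqref{eq:touch}, the $d$-face tableaux are the SYT of this shape with
\begin{equation}\label{eq:interlace}
T(i+1,c)<T(i,c+1)\quad\text{whenever both cells exist.}
\end{equation}
So $L_d(\theta)/(N+d\ell)!$ is the volume of the set $\Omega$ of fillings by numbers in $(0,1)$ that satisfy the reverses of all these inequalities. Let $x_1<\cdots<x_{d+1}$ be the entries of the bottom row. For purely imaginary $w_1,\ldots,w_{d+1}$, put
\[
I(w):=\int_\Omega\det\bigl[x_b^{w_a}\bigr]_{a,b}.
\]

\textbf{Evaluating $I(w)$.} We integrate out the rows from the bottom up. Let $u_1<\cdots<u_k$ be the entries of row $i+1$, and let $v_1<v_2<\cdots$ be those of row $i$. If $i\notin\{\nu_2,\ldots,\nu_r\}$, the two rows have the same length and the constraints are $v_{b-1}<u_b<v_b$, where $v_0=0$. Integrating over $u$ then takes
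\[
\det\bigl[u_b^{\gamma_a-1}\bigr]\quad\text{to}\quad(\gamma_1\cdots\gamma_k)^{-1}\det\bigl[v_b^{\gamma_a}\bigr].
\]
Otherwise row $i$ has one more entry and the constraints are $v_b<u_b<v_{b+1}$. The result is the same, except that the determinant acquires a first row of ones. On reaching row $1$ we are left with
\[
\prod_{c\geq2}\frac1{(\nu_c-1)!}\ \prod_{a}\frac1{(w_a+1)\cdots(w_a+\ell-1)}\ \det\bigl[v_b^{\gamma_a-1}\bigr],\qquad\gamma=(\nu_r,\ldots,\nu_2,\ell+w_1,\ldots,\ell+w_{d+1}).
\]
The description of the first-row hooks gives
\[
H(w):=\prod_{j=1}^\ell(w+h_j)=(w+1)\cdots(w+\ell)\prod_{c\geq2}\frac{w+\ell+\nu_c}{w+\ell-\nu_c},
\qquad \Phi(\nu_2,\ldots,\nu_r)=H(0)\Phi(\nu).
\]
Hence \eqref{eq:debruijn} yields
\begin{equation}\label{eq:I}
I(w)=H(0)\,\Phi(\nu)\prod_a\frac1{H(w_a)}\prod_{a<b}\frac{w_b-w_a}{2\ell+w_a+w_b}.
\end{equation}

\textbf{Removing the weight.} Write $\mathrm i=\sqrt{-1}$. For $0<x<x'$, the function
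\[
S_R(x,x'):=\int_0^R\det\begin{pmatrix}x^{-\mathrm iy}&x'^{\,-\mathrm iy}\\x^{\mathrm iy}&x'^{\,\mathrm iy}\end{pmatrix}\frac{dy}{\pi\mathrm iy}
=\frac2\pi\int_0^R\frac{\sin(y\log(x'/x))}{y}\,dy
\]
is uniformly bounded and tends to $1$ as $R\to\infty$. Let $w(y)=(-\mathrm iy_1,\mathrm iy_1,\ldots,-\mathrm iy_s,\mathrm iy_s)$, preceded by an entry $0$ if $\epsilon=1$. By Laplace expansion along the pairs of rows,
\[
\frac1{s!}\int_{[0,R]^s}\det\bigl[x_b^{w_a(y)}\bigr]\prod_{k=1}^s\frac{dy_k}{\pi\mathrm iy_k}
\]
is the Pfaffian with entries $S_R(x_a,x_b)$ for $a<b$, bordered by a first row of ones if $\epsilon=1$. A Pfaffian whose entries above the diagonal are all $1$ equals $1$, so this expression tends boundedly to $1$. For fixed $R$, its integrand is bounded by a polynomial in the $|\log x_b|$. By Fubini's theorem and dominated convergence,
\[
\operatorname{vol}(\Omega)=\lim_{R\to\infty}\frac1{s!}\int_{[0,R]^s}I(w(y))\prod_{k=1}^s\frac{dy_k}{\pi\mathrm iy_k}.
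\]

It remains to substitute \eqref{eq:I}. The pair $(-\mathrm iy_k,\mathrm iy_k)$, with its measure, contributes
\[
\frac{2\mathrm iy_k}{2\ell}\cdot\frac1{\pi\mathrm iy_k}\cdot\frac1{H(\mathrm iy_k)H(-\mathrm iy_k)}=\frac1{\pi\ell\prod_j(y_k^2+h_j^2)}.
\]
The four factors linking the $j$th and $k$th pairs multiply to $K(y_j-y_k)K(y_j+y_k)$. The entry $0$, if present, contributes $H(0)^{-1}\prod_kK(y_k)$. This is the stated formula.
\end{proof}

Taking $d=1$ and using partial fractions, we obtain the following.

\begin{corollary}\label{cor:edges}
The number of edges of $\PS_n^m(\aaa,\mathbf0)$ is a polynomial in $m$ with leading term
\[
\frac{\SYT(\nu)}{N!}\cdot\frac{h_1\cdots h_\ell}{2\ell}\sum_{j=1}^\ell\frac1{h_j\prod_{k\ne j}(h_k^2-h_j^2)}\cdot m^{N+\ell}.
\]
\end{corollary}

\begin{example}
For $\aaa=(1,1,1,1)$ we have $\nu=(4,3,2,1)$, and the first-row hooks are $7,6,5,4$. The leading term of the number of edges is $70\,m^{14}/14!$.
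\end{example}

\section{Complexity of the leading term}\label{sec:hard}

We reduce from counting perfect matchings in simple $3$-regular bipartite graphs, which is $\SP$-complete by Dagum and Luby \cite{DL}. The strategy of working modulo many primes with gadgets of prime-dependent size comes from Brightwell--Winkler \cite{BW} and Dittmer--Pak \cite{DP}.

We use two families of primes. Modulo a prime $p$, \emph{bumps} attached below a shifted diagram force a choice between two of its rows, and Schur's product formula then detects perfect matchings. Modulo larger primes $P$, \emph{caps} attached on top turn the diagram into one that is counted by $L_0$.

\subsection{Diagrams}

A \defn{diagram} is a finite set $D\subset\mathbb Z^2$ of cells (row, column), with the partial order generated by making each cell smaller than its neighbors in $D$ directly below it and directly to its right. Let $e(D)$ be its number of linear extensions. For a prime $p\le|D|$ we have
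\begin{equation}\label{eq:peel}
e(D)=\sum_{Q}e(Q)\,e(D\setminus Q),
\end{equation}
where $Q$ runs over the order ideals of size $p$, or alternatively over the filters of size $p$. If $Q$ is disconnected, then $e(Q)$ is a multiple of some $\binom pi$ with $0<i<p$. So only connected $Q$ matter modulo $p$.

\begin{definition}
A diagram is \defn{admissible} if its columns $c=1,\ldots,r$ are nonempty intervals of rows $[\tp_c,\bt_c]$, and each $c<r$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\tp_{c+1}=\tp_c+1$ and $\bt_{c+1}\le\bt_c$;
\item[(b)] $\bt_{c+1}=\bt_c+1$ and $\tp_{c+1}\le\tp_c$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:admissible}
Let $D$ be admissible, and let $\theta$ be the skew shape obtained by raising column $c$ by $c$ rows, for every $c$. Then $e(D)=L_0(\theta)$.
\end{lemma}

\begin{proof}
Adjacent columns of $\theta$ share their top in case (a) and their bottom in case (b), but never both. So $\theta$ has no twins, and each pair of adjacent columns has one forced touch. The other heights $i$ at which they could touch are exactly those for which $(i,c+1)$ and $(i+1,c)$ are both cells. By \eqref{eq:touch}, the $0$-face tableaux are the SYT satisfying \eqref{eq:interlace}.

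The row inequalities follow from \eqref{eq:interlace} and the column inequalities. Indeed, $T(i,c)<T(i+1,c)<T(i,c+1)$ in case (a), and $T(i,c)<T(i-1,c+1)<T(i,c+1)$ in case (b). Finally, \eqref{eq:interlace} says that the rows of $D$ increase.
\end{proof}

\subsection{A divisibility lemma}

The next lemma discards the unwanted terms of \eqref{eq:peel}. Its proof uses the Jordan--Wigner transformation.

\begin{lemma}\label{lem:div}
Let $Q=Q_1\sqcup\cdots\sqcup Q_k\sqcup Q^+$ be a poset of prime size $p>2k$, and let $Q_{k+1}\subseteq Q^+$. Suppose that, for each $i\le k$, the set $Q_i\cup Q_{i+1}$ is a (possibly empty) chain whose elements alternate between $Q_i$ and $Q_{i+1}$. Suppose also that these chains and the order on $Q^+$ generate the order on $Q$. If $p-|Q^+|>2k\,|Q_{k+1}|$, then $p$ divides $e(Q)$.
\end{lemma}

\begin{proof}
We work over $\FF_p$. On the space with basis $\{0,1\}^k$, let $\sigma_i^+$ change bit $i$ from $0$ to $1$, and let $\sigma_i^-$ change it from $1$ to $0$. Each operator kills the remaining basis vectors. On the space whose basis is the set of ideals of $Q^+$, let $A$ add an element of $Q_{k+1}$ in all possible ways, and let $A'$ do the same for $Q^+\setminus Q_{k+1}$. On the tensor product, put
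\[
U_0=\Bigl(\sigma_1^++\sum_{i=2}^k\sigma_{i-1}^-\sigma_i^+\Bigr)\otimes1,\qquad U_1=\sigma_k^-\otimes A+1\otimes A',\qquad U=U_0+U_1.
\]
Let $\eta_i=1$ if the chain $Q_i\cup Q_{i+1}$ starts in $Q_{i+1}$, and $\eta_i=0$ otherwise. Let $\eta_i'=\eta_i+|Q_i|-|Q_{i+1}|$.

We claim that $e(Q)$ is the matrix entry of $U^p$ from $\eta\otimes\varnothing$ to $\eta'\otimes Q^+$. Read the $i$th summand of $U_0$ as choosing the next element of $Q_i$. Bit $i$ forces the choices from $Q_i$ and $Q_{i+1}$ to alternate, with the correct start. The final state forces exactly $|Q_i|$ choices from $Q_i$, by descending induction on $i$. So the contributing words are the linear extensions of $Q$.

Let $\partial=[U_0,\,\cdot\,]$ and $\sigma_i^z=[\sigma_i^+,\sigma_i^-]$. For $1\le i\le k$, define
\[
\psi_i=\sigma_i^-\sigma^z_{i+1}\cdots\sigma^z_k,\qquad\psi_0=\sigma^z_1\cdots\sigma^z_k,\qquad\psi_{-i}=\sigma_i^+\sigma^z_{i+1}\cdots\sigma^z_k.
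\]
Using $(\sigma_i^\pm)^2=0$ and $\sigma_i^\pm\sigma_i^z=-\sigma_i^z\sigma_i^\pm=\mp\sigma_i^\pm$, we find
\[
\partial\psi_i=\psi_{i-1}\ \ (1\le i\le k),\qquad\partial\psi_0=-2\psi_{-1},\qquad\partial\psi_{-i}=-\psi_{-i-1}\ \ (1\le i<k),\qquad\partial\psi_{-k}=0.
\]
Thus $\partial^{2k+1}$ kills every $\psi_i$. In characteristic $p$ we have $\partial^p=[U_0^p,\,\cdot\,]$, so $U_0^p$ commutes with every $\psi_i$. The $\psi_i$ generate all the $\sigma_i^\pm$, and hence the full matrix algebra of the first factor. So $U_0^p$ is a scalar. But $U_0$ is nilpotent, since it increases the sum of the positions of the nonzero bits. Therefore $U_0^p=0$.

Left multiplication by $U$ commutes with right multiplication by $U_0$, and their difference is the map $\Theta(M)=\partial M+U_1M$. Hence $U^p=U^p-U_0^p=\Theta^p(1)$. Expand this by the Leibniz rule. Each term is a product of factors $\partial^h(\sigma_k^-)\otimes A$ and $1\otimes A'$, in which the number of factors plus the sum of the exponents $h$ is $p$. To contribute to our matrix entry, a term must have $|Q^+|$ factors, of which $|Q_{k+1}|$ are of the first kind. Its exponents then add up to $p-|Q^+|>2k|Q_{k+1}|$, so one of them exceeds $2k$. Since $\sigma_k^-=\psi_k$, the term vanishes.
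\end{proof}

\begin{corollary}\label{cor:div}
If $Q$ is a filter of prime size $p$ in a shifted diagram with fewer than $p/2$ columns, then $p$ divides $e(Q)$.
\end{corollary}

\begin{proof}
Two consecutive diagonals of a shifted diagram form a zigzag chain, and $Q$ contains a final segment of it. Apply Lemma~\ref{lem:div} with $Q^+=\varnothing$ and with $Q_i$ the part of $Q$ on the $i$th diagonal, starting from the main one.
\end{proof}

\subsection{The diagram of a graph}\label{subsec:construction}

Let $G$ be a simple $3$-regular bipartite graph on $V=V_1\sqcup V_2=\{1,\ldots,|V|\}$. An \defn{arc} is an ordered pair $(u,v)$ of adjacent vertices. Number the $q=3|V|$ arcs from $1$ to $q$, and put
\[
t=q^3,\qquad B=t^2,\qquad B_0=B-2q-|V|.
\]
We assume that $q$ exceeds a suitable absolute constant. All implied constants below are absolute.

By K\H onig's theorem, $G$ has a proper edge coloring by $\mathbb Z/3$. For $u\in V_1$, let $\chi(u,v)$ be the color of $uv$ and let $\chi(v,u)=-\chi(u,v)$. Choose distinct multiples $\beta_u\in[4,q^2]$ of $4$ such that the sums $\beta_u+\beta_v$ over the edges are distinct. For instance, use $4i$ on $V_1$ and $4i(|V_1|+1)$ on $V_2$, for $1\le i\le|V_1|$. Finally, take five integer parameters
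\begin{equation}\label{eq:box}
X\in[t^3,t^3+t],\qquad Y\in[2B,2B+t],\qquad Z_0,Z_1,Z_2\in[0,t].
\end{equation}

Let $\nu$ be the strict partition with the following $B$ parts:
\begin{itemize}
\item for the $j$th arc $(u,v)$, a \defn{short row} of length $\beta_u+jX+Z_{\chi(u,v)}$ and a \defn{long row} of length $4B+\beta_u+\beta_v+jX+Z_{\chi(u,v)}$;
\item for each vertex $u$, a \defn{spectator row} of length $\beta_u-1+uY$ if $u\in V_1$, and $\beta_u+uY$ if $u\in V_2$;
\item the parts $B_0,B_0-1,\ldots,1$.
\end{itemize}
The order of the rows does not depend on the parameters. The two rows of an arc are consecutive, and each of the first $B-B_0$ rows exceeds the next by more than $2$. Also $\nu_1=O(qt^3)$ and $|\nu|\le B^2/2+O(q^2t^3)<B^2$.

Fix a prime $p$ with $B^2<p<2B^2$. For each vertex $v$, choose a strict partition $\rho^v$ of $p-2$ with $B$ parts and first part $\rho_1^v=4B+\beta_v-2$. This is possible because strict partitions with $B$ parts and first part $\rho_1$ attain every size from $\rho_1+\binom B2$ to $B\rho_1-\binom B2$. The choice does not depend on the parameters \eqref{eq:box}.

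Suppose the short row of the arc $(u,v)$ ends at the cell $(y,c)$ of the shifted diagram of $\nu$. The \defn{bump} of this arc consists of the \defn{key} $(y,c+1)$ and a copy of the shifted diagram of $\rho^v$ with first cell $(y,c+2)$. It has $p-1$ cells, the key is its minimum, and its first row ends directly below the end of the long row. See Figure~\ref{fig:bump}.

\begin{figure}[h]
\centering
\ytableausetup{mathmode,boxsize=1.4em}
\begin{ytableau}
\none[\cdots] & {} & {} & {} & {} & {} & {} & L\\
\none[\cdots] & {} & S & \kappa & \bullet & \bullet & \bullet & \bullet\\
\none & \none & \none & \none & \none & \bullet & \bullet\\
\none & \none & \none & \none & \none & \none & \bullet
\end{ytableau}
\caption{Schematic of a bump with key $\kappa$, drawn for $\rho=(4,2,1)$. The cells $S$ and $L$ are the ends of the short and long rows.}
\label{fig:bump}
\end{figure}

Let $D$ be the shifted diagram of $\nu$ together with the $q$ bumps. Then $|D|=O(qt^4)$, and each column of $D$ is an interval $[1,\bt_c]$ with $\bt_c\le2B$. The \defn{ramps} of $D$ are its first $B$ columns and the first $B$ columns of each copy of a $\rho^v$. They start in columns $1=c_0<c_1<\cdots<c_q$, where $c_j=jX+O(t)$. We have
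\begin{equation}\label{eq:ramp}
\bt_{c+1}=\bt_c+1\ \text{ if $c$ and $c+1$ lie in the same ramp},\qquad\bt_{c+1}\le\bt_c\ \text{ otherwise.}
\end{equation}

\subsection{Removing the bumps}

A \defn{choice} is a $0/1$-vector $\varepsilon$, indexed by the rows of $\nu$, that selects exactly one of the two rows of each arc and no other row. For the arc $(u,v)$, give the short row the weight $\SYT(\rho^v)$ and the long row the weight $-\SYT(\rho^v_1+1,\rho^v_2,\ldots,\rho^v_B)$. By Theorem~\ref{thm:schur}, both weights divide $(p-1)!$, so they are nonzero modulo $p$. Let $W(\varepsilon)$ be the product of the weights of the selected rows.

\begin{lemma}\label{lem:bumps}
We have $e(D)\equiv q!\sum_\varepsilon W(\varepsilon)\SYT(\nu-\varepsilon)\pmod p$, where the sum is over all choices.
\end{lemma}

\begin{proof}
We apply \eqref{eq:peel} to filters $q$ times. Suppose that some bumps have already been removed, each together with the last cell of one of its two rows. Let $Q$ be a connected filter of size $p$ in what remains.

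Suppose $Q$ contains no key. A key is the bottom cell of its column, so $Q$ lies in a maximal block of consecutive columns without keys. In such a block the bottoms rise along one ramp and then weakly decrease. So the block is a shifted diagram with $O(qt^3)<p/2$ columns, from which some initial columns may have been deleted. Corollary~\ref{cor:div} gives $p\mid e(Q)$.

Otherwise $Q$ contains a whole bump and one further cell adjacent to it. As $Q$ is a filter, that cell is $S$ or $L$ in Figure~\ref{fig:bump}, and both are possible. In the first case $e(Q)=\SYT(\rho^v)$. In the second case, deleting the relation between $L$ and the cell below it leaves $p\SYT(\rho^v)$ linear extensions. Of these, $\SYT(\rho_1^v+1,\rho^v_2,\ldots)$ violate the deleted relation. So in both cases $e(Q)$ is congruent to the weight of the shortened row. Finally, the bumps can be removed in $q!$ orders.
\end{proof}

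\begin{proposition}\label{prop:matchings}
From the numbers $e(D)\bmod p$, for all parameters in \eqref{eq:box}, one can compute in polynomial time the number of perfect matchings of $G$ modulo $p$.
\end{proposition}

\begin{proof}
\textbf{Interpolation.} In this proof, the indices $i$ and $k$ run over the first $B-B_0$ rows of $\nu$. Put
\[
\phi(x)=\frac1{x!}\prod_{h=1}^{B_0}\frac{x-h}{x+h},\qquad R(x)=\frac{\phi(x-1)}{\phi(x)}=\frac{(x-B_0-1)(x+B_0)}{x-1}.
\]
Since $|\nu|<p$ and $2\nu_1<p$, the number $q!\,(|\nu|-q)!\,\Phi(B_0,\ldots,1)\prod_i\phi(\nu_i)$ is a unit modulo $p$. By Lemma~\ref{lem:bumps} and Theorem~\ref{thm:schur}, dividing $e(D)$ by this unit gives the value modulo $p$ of
\begin{equation}\label{eq:F}
F=\sum_\varepsilon W(\varepsilon)\prod_iR(\nu_i)^{\varepsilon_i}\prod_{i<k}\frac{(\nu_i-\varepsilon_i)-(\nu_k-\varepsilon_k)}{(\nu_i-\varepsilon_i)+(\nu_k-\varepsilon_k)}.
\end{equation}
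Regard $F$ as a rational function of $X,Y,Z_0,Z_1,Z_2$ over $\FF_p$, and let
\[
\Delta=\prod_i(\nu_i-1)\prod_{i<k}\prod_{h=0}^2(\nu_i+\nu_k-h).
\]
Then $\Delta$ is nonzero at all points of \eqref{eq:box} and at the origin. The product $\Delta F$ is a polynomial of degree $O(q^2)<t$ in five variables, so we can find it by interpolation on \eqref{eq:box}.

Now let $\omega\in\FF_{p^2}$ be a primitive cube root of unity. Substitute $X=Y=0$ and $Z_\chi=\omega^\chi\xi$, and expand $F$ as a power series in $\xi$. We claim that the coefficient of $\xi^{2|V|}$ is a computable nonzero multiple of the number of perfect matchings.

\textbf{The terms of lowest order.} Group the rows into clusters. The cluster of a vertex $u$ consists of its spectator row and the short rows of the three arcs $(u,v)$. The cluster of an edge $uv$ consists of the long rows of $(u,v)$ and $(v,u)$. Within a cluster, the constant terms of the $\nu_i-\varepsilon_i$ lie in $\{\beta-1,\beta\}$, where $\beta=\beta_u$ or $\beta=4B+\beta_u+\beta_v$. These numbers $\beta$ are distinct multiples of $4$ in $[4,5B]$, and none equals $B_0+1$. Thus every factor in \eqref{eq:F} is finite and nonzero at $\xi=0$, except possibly the differences within a cluster.

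In a vertex cluster the coefficients of $\xi$ are $0,1,\omega,\omega^2$, which are distinct. If $h$ of its four rows have constant term $\beta$, then the product of its differences vanishes to order $\binom h2+\binom{4-h}2\geq2$, with equality only for $h=2$. In an edge cluster, the difference is nonzero at $\xi=0$ if and only if exactly one of the two rows is selected. So each term of \eqref{eq:F} has order at least $2|V|$. Equality holds precisely when
\begin{itemize}
\item[(i)] for each edge, exactly one long row, and hence exactly one short row, is selected;
\item[(ii)] each cluster of a vertex in $V_1$ has exactly one selected row;
\item[(iii)] each cluster of a vertex in $V_2$ has exactly one short row that is not selected.
\end{itemize}
Let $\mathcal M$ be the set of edges $uv$ with $u\in V_1$ for which the short row of $(u,v)$ is selected. Given (i), conditions (ii) and (iii) say that $\mathcal M$ is a perfect matching. Each perfect matching arises from exactly one choice.

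\textbf{These terms have equal leading coefficients.} Reorder the rows cluster by cluster, which changes $F$ by a global sign. The number of selected rows in each cluster does not depend on $\mathcal M$. Hence neither do the values at $\xi=0$ of $\prod_i R(\nu_i)^{\varepsilon_i}$, of the product of the denominators, and of the product of the differences between clusters.

The partition $\rho^v$ is used by the three arcs $(u,v)$. By (i), the number of these whose long row is selected equals the number of selected rows in the cluster of $v$. So $W(\varepsilon)$ does not depend on $\mathcal M$ either.

In the cluster of an edge $uv$ with $u\in V_1$, list the row of $(u,v)$ first. The difference at $\xi=0$ is then $1$ if $uv\in\mathcal M$ and $-1$ otherwise. The product of these signs is constant, because $|\mathcal M|=|V_1|$.

In the cluster of a vertex $u$, list the spectator first and the short rows by color. The short row that shares its constant term with the spectator is that of the arc $(u,v)$ with $uv\in\mathcal M$. Let $\Pi_\chi(\xi)$ be the product of the differences in the cluster when this arc has color $\chi$. Replacing $\xi$ by $\omega\xi$ and permuting the three short rows cyclically, which is an even permutation, shows that $\Pi_{\chi+1}(\xi)=\Pi_\chi(\omega\xi)$. So the coefficient of $\xi^2$ in $\Pi_\chi$ is $\omega^{2\chi}$ times a constant. The two ends of an edge of $\mathcal M$ give $\omega^{2\chi(u,v)}\omega^{2\chi(v,u)}=1$.

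Thus all perfect matchings contribute the same nonzero amount to the coefficient of $\xi^{2|V|}$. We compute this amount from one color class of $G$ and divide by it.
\end{proof}

\subsection{Adding the caps}

We use Ingham's theorem \cite{Ing}: for fixed $5/8<\vartheta<1$, the number of primes in $(x,x+x^\vartheta]$ is asymptotic to $x^\vartheta/\log x$.

\begin{proposition}\label{prop:caps}
For each diagram $D$ of Section~\ref{subsec:construction}, the integer $e(D)$ can be computed in polynomial time with an oracle for $L_0$.
\end{proposition}

\begin{proof}
Let $x=(t^6-t^5)/2$. By Ingham's theorem, the primes $P\in(x,x+x^{3/4}]$ have product $\exp(\Theta(t^{9/2}))$. This exceeds $e(D)\le|D|!=\exp(O(t^{13/3}\log t))$. By the Chinese remainder theorem, it suffices to find $e(D)$ modulo each such $P$.

\textbf{The construction.} Put $c_{q+1}=(q+1)X$. Set $\bt_c=0$ for $\nu_1<c\le c_{q+1}$, and $\bt_c=1$ for $c=c_{q+1}+1$. Regard the last two columns as one more ramp, so that \eqref{eq:ramp} still holds. Choose the numbers $\tp_c$ so that
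\begin{itemize}
\item $\tp_c=0$ in the first two columns of each ramp;
\item $\tp_c=c-c_{j+1}$ for $c_j+B-1\le c\le c_{j+1}$ and $0\le j\le q$;
\item $\tp_c$ is weakly decreasing along each ramp.
\end{itemize}
The diagram $\widehat D$ with columns $[\tp_c,\bt_c]$ is admissible: pairs inside a ramp satisfy (b), and all other pairs satisfy (a). By Lemma~\ref{lem:admissible}, the oracle computes $e(\widehat D)$.

For $0\le j\le q$, the \defn{cap} $C_j$ consists of the cells in rows $\le0$ and columns $c_j+2,\ldots,c_{j+1}+1$. We also include the cells $(0,1)$ and $(0,2)$ in $C_0$. Put
\[
s_j=c_{j+1}-c_j-B+1=t^3-t^2+O(t).
\]
Each of the rules above leaves $B-3$ tops in the $j$th ramp to be chosen, as any weakly decreasing sequence in $[-s_j,0]$. So $|C_j|$ can be any integer in an interval that starts at $\binom{s_j+2}2+O(B)=t^6/2-t^5+O(t^4)$ and has length $(B-3)s_j=t^5+O(t^4)$. We can therefore arrange that $|C_j|=P$ for all $j$.

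The cell $\zeta_j=(0,c_{j+1}+1)$ is the maximum of $C_j$, and the rest of $C_j$ is a shifted diagram rotated by $180^\circ$. By Theorem~\ref{thm:schur}, $e(C_j)$ is computable and divides $(P-1)!$. Removing all caps from $\widehat D$ leaves $D$ and one isolated cell. We claim that
\begin{equation}\label{eq:caps}
e(\widehat D)\equiv e(C_0)\cdots e(C_q)\,(|D|+1)\,e(D)\pmod P.
\end{equation}
Since $|D|+1<P$, this determines $e(D)$ modulo $P$.

\textbf{Proof of \eqref{eq:caps}.} The cap $C_j$ is an ideal of $\widehat D\setminus(C_0\cup\cdots\cup C_{j-1})$. By \eqref{eq:peel}, it is enough to show that $P\mid e(Q)$ for every other connected ideal $Q$ of size $P$ in this diagram.

Such a $Q$ does not contain $\zeta_j$. So it has no cell that lies both in a row $\geq0$ and in a column $>c_{j+1}$. The other cells in those columns are adjacent only to cells of their own caps, and $Q$ is too large to be a proper subset of a cap. Thus $Q$ lies in the part $E$ of the diagram in columns $\le c_{j+1}$. Note that $E\subseteq C_j\cup D$.

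Define the level of the cell $(y,c)$ to be $y-c+c_{j+1}+1$, and let $k=c_{j+1}-c_j+1$. All cells of $E$ have level at least $1$, those of $C_j$ have level at most $k$, and those of level at most $k+1$ lie in columns $c_j,\ldots,c_{j+1}$.

Fix $1\le i\le k$. In these columns, the positions of levels $i$ and $i+1$ form a zigzag path with alternate steps down and right. We check that $E$ meets this path in a contiguous stretch.
\begin{itemize}
\item The property of being weakly below the top of the column in $E$ persists as we move forward. This is clear for a down step. For a right step, the tops weakly decrease inside the ramp, and after the ramp they have level $1$.
\item The property of being weakly above the bottom of the column persists as we move backward. This is clear for an up step. For a left step, we use \eqref{eq:ramp} outside the ramp, while inside the ramp the bottoms have level at least $k+1$.
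\end{itemize}
So the cells of $E$ of levels $i$ and $i+1$ form an alternating chain, and $Q$ contains an initial segment of it.

Let $Q_i$ be the cells of $Q$ of level $i$, and let $Q^+$ be those of level greater than $k$. Then $Q^+\subseteq D$, and $|Q_{k+1}|\le2B$ because a level has at most one cell in each row. As $k=O(t^3)$, we get $P>2k$ and
\[
2k|Q_{k+1}|=O(t^5)<P-|D|\le P-|Q^+|.
\]
Lemma~\ref{lem:div} now gives $P\mid e(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Face tableaux can be recognized in polynomial time. So can vertices, which are the lattice points without free tiles. Hence both problems are in $\SP$.

Given an oracle for $L_0$, Propositions~\ref{prop:matchings} and~\ref{prop:caps} compute the number of perfect matchings of $G$ modulo every prime in $(B^2,2B^2)$. This takes polynomially many queries of polynomial size. The product of these primes exceeds $3^{|V|}$, which bounds the number of perfect matchings. So $L_0$ is $\SP$-hard. By Theorem~\ref{thm:main}, $L_0(\theta)$ is obtained by interpolation from the numbers of vertices for $m=1,\ldots,N+1$. So counting vertices is $\SP$-hard too.

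For $d\geq1$, form $\theta^+$ by placing a column with $\ell+1$ cells to the southwest of $\bar\theta$, meeting it only at a corner. Only the new column is thickened, and it can touch the first column of $\bar\theta$ at only one height. Therefore
\[
L_d(\theta^+)=\binom{N+(d+1)(\ell+1)}{N}\,L_d\bigl((1^{\ell+1})\bigr)\,L_0(\theta).
\]
Since $L_d((1^{\ell+1}))\geq1$, two queries to $L_d$ determine $L_0(\theta)$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Truncated shifted shapes}

For straight shapes, transposing and shifting turns the tableaux \eqref{eq:interlace} into standard tableaux of a shifted diagram with row lengths $\ell,\ldots,\ell,\nu_2,\ldots,\nu_r$. These are truncated shapes in the sense of Adin--King--Roichman \cite{AKR} and Panova \cite{Pan}. Panova uses contour integrals for truncated staircases, and Sun \cite{Sun} uses multiple integrals for the shifted strips $\nu=(\ell)$. Theorem~\ref{thm:hook} applies to every $\nu$ and every $d$. When $\aaa=(1,\ldots,1)$, $n\geq2$, and $d=1$, the shape is a shifted staircase with one corner removed. The product formula of \cite{AKR,Pan} then shows that the number of edges has
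\[
L_1(\theta)=\SYT(n+1,n,\ldots,1)\cdot\frac{\mathrm{Cat}_{n+1}\,\mathrm{Cat}_{n-1}}{2\,\mathrm{Cat}_{2n-1}},
\]
where $\mathrm{Cat}_k$ is the $k$th Catalan number.

\subsection{Lower-order terms}

We have not found formulas for the coefficients $p_{d,k}$ with $k<N+d\ell$. The shapes used in Section~\ref{sec:hard} have $\bb\ne\mathbf0$, so the complexity of counting the vertices of $\PS_n^m(\aaa,\mathbf0)$ is not settled by Theorem~\ref{thm:hard}. The closed form for the staircase asked for in \cite[\S7.3]{DHMR} also remains open.

\end{document}
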